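# Random rearrangements: a short proof of the reduction to diagonal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Montgomery-Smith and Semenov says that the Kwapień–Schütt equivalence holds in a rearrangement invariant space if and only if its upper half holds for diagonal matrices. We prove it, with better constants, from three short counting lemmas. The only combinatorial input is the formula for the number of derangements. We also give short proofs of their criterion for Lorentz spaces, their theorem on spaces containing some $L_p$, and their estimate for symmetric sequence norms, the last without its $D^*$-convexity hypothesis.

## 1. The theorem and its history

Let $E$ be a rearrangement invariant (r.i.) Banach function space on $[0,1]$ with $\|1\|_E=1$. Let $\pi$ be a uniform random permutation of $[n]=\{1,\dots,n\}$. We regard functions of $\pi$ as step functions on $[0,1]$, and write $\mathbb P$ and $\mathbb E$ for Lebesgue measure and integral.

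For an $n\times n$ matrix $x$, let $x_1^*\ge\dots\ge x_{n^2}^*$ be the absolute values of its entries. For $1\le q<\infty$ put
$$
T_qx=\Big(\sum_{i=1}^n|x_{i,\pi(i)}|^q\Big)^{1/q},\qquad
Ux=\sum_{k=1}^n x_k^*\,\chi_{(\frac{k-1}n,\frac kn)},\qquad
R_q(x)=\Big(\frac1n\sum_{k>n}(x_k^*)^q\Big)^{1/q}.
$$

**Theorem 1.** *Fix $E$, $q$ and $n$.*

(a) *If $\|T_qw\|_E\le C\|Uw\|_E$ for all diagonal $n\times n$ matrices $w$, then every $n\times n$ matrix $x$ satisfies*
$$\|T_qx\|_E\le 6C\,\|Ux\|_E+3C\,R_q(x).$$

(b) *Every $n\times n$ matrix $x$ satisfies*
$$\|Ux\|_E+R_q(x)\le4\,\|T_qx\|_E.$$

Let $C_q(E)\in[1,\infty]$ be the least $C$ for which the hypothesis of (a) holds for all $n$. Since $R_q$ vanishes on diagonal matrices, Theorem 1 shows that the equivalence
$$\|T_qx\|_E\approx\|Ux\|_E+R_q(x)\tag{$*$}$$
holds uniformly in $n$ and $x$ **if and only if** $C_q(E)<\infty$.

### Previous results

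Kwapień and Schütt [KS] proved $(*)$ for $E=L_1$, and Schütt [Sc] proved it for $E=L_p$ with $p\le q$. Semenov [Se] introduced the operator formulation.

Theorem 1 is the central result of Montgomery-Smith and Semenov [MS, Theorem 7 and Corollary 8], on which their results about $(*)$ in particular spaces rest. They state (a) with the bound $7C(\|Ux\|_E+R_q(x))$. They quote (b), with constant $12$, from earlier work of Semenov.

Astashkin, Zanin, Semenov and Sukochev [AZSS] showed that $C_1(E)<\infty$ is equivalent to the Kruglov property of $E$. To pass to general matrices they cite [MS]. Lechner, Passenbrunner and Prochno [LPP] gave a probabilistic proof of the case $E=L_1$, using order statistics and real interpolation. Astashkin and Sukochev [AS] studied further extensions; I have not been able to consult the text of that paper.

The only proof of the reduction (a) that I know is that of [MS]. It uses six lemmas on Hardy–Littlewood majorization. Four of them move entries between rows and columns and pass to the extreme points of a polytope of matrices. Two more are needed because majorization is not preserved by $q$-th roots.

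### What is new

The contribution is the proof. We compare distribution functions directly, so taking $q$-th roots costs nothing. The $n$ largest entries are compared with the diagonal in one step (Lemma 1). The remaining entries are bounded by an explicit average of counting variables (Lemma 2). One quadratic inequality (Lemma 3) gives both terms of the lower bound.

The proof needs no iteration, extreme points or interpolation. It has three further benefits.

* The constants $7$ and $12$ become $6$ and $4$.
* The space $E$ need not be maximal or minimal, as is assumed in [MS].
* It closes a gap. In the arXiv text of [MS], the line before (18) applies the diagonal hypothesis to $T_1$, although it is assumed only for $T_q$. For $q>1$ the hypothesis for $T_1$ is strictly stronger, by [MS, Theorem 19]. We use only the hypothesis for $T_q$.

Several ingredients have precedents. Separating the $n$ largest entries goes back to [KS]. The derangement bound $1/3$ appears in [MS, Lemma 6], and [AZSS] use it to compare independent sums with diagonal matrices atom by atom. Junge [J] cuts the entries into blocks of size $n$ in the independent setting. Second moments of counting variables are used for lower bounds in [LPP], and summation by parts in [MS, §7].

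Sections 2–4 contain the complete proof of Theorem 1. Section 5 gives the applications.

## 2. Notation and elementary facts

We may assume that $x\ge0$ and $n\ge2$, the case $n=1$ being trivial.

**Norms.** We use the standard inequality $\mathbb E|f|\le\|f\|_E$. Also, for step functions $f,g\ge0$ and an integer $m\ge1$,
$$\mathbb P(f>t)\le m\,\mathbb P(g>t)\ \text{ for all }t\ge0\quad\Longrightarrow\quad\|f\|_E\le m\|g\|_E.\tag{1}$$
To see this, cut each step of $f$ into $m$ parts of equal length. This writes $f$ as a sum of $m$ functions, each with decreasing rearrangement at most $g^*$.

**Counting.** Say that $\pi$ *hits* the cell $(i,j)$ if $\pi(i)=j$. For $A\subset[n]^2$, let $N_A$ be the number of cells of $A$ that are hit, so that $\mathbb EN_A=|A|/n$. Any $j$ given distinct cells are all hit with probability $(n-j)!/n!$ or $0$. Hence
$$\mathbb P(N_A\ge j)\le\mathbb E\binom{N_A}{j}\le\binom{|A|}{j}\frac{(n-j)!}{n!}\qquad(1\le j\le n).\tag{2}$$

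**Fixed points.** Let $\operatorname{Fix}$ be the set of fixed points of $\pi$, and let $F=|\operatorname{Fix}|$. The proportion of derangements of $m$ objects is $\delta_m=\sum_{i=0}^m(-1)^i/i!$. Thus
$$\mathbb P(\operatorname{Fix}=J)=\delta_{n-|J|}\frac{(n-|J|)!}{n!},\qquad\text{and}\qquad\tfrac13\le\delta_m\le\tfrac12\ \text{ for } m\ge2.\tag{3}$$

**Blocks.** List the cells in decreasing order of their entries, and cut the list into blocks $B_1,\dots,B_n$ of $n$ cells each. Put $B_{n+1}=\emptyset$ and
$$b=(b_1,\dots,b_n),\qquad b_k=x^*_{kn}.$$
The entries in $B_k$ are at least $b_k$, and those in $B_{k+1}$ are at most $b_k$. Therefore $R_q(x)^q\le\|b\|_q^q\le b_1^q+R_q(x)^q$. Since $Ux\ge b_1$, we get
$$R_q(x)\le\|b\|_q\le\|Ux\|_E+R_q(x).\tag{4}$$

## 3. The upper bound

**Lemma 1.** *Let the matrix $y$ have entries $a_1,\dots,a_n\ge0$ in distinct cells $c_1,\dots,c_n$, and zeros elsewhere. Let $w=\operatorname{diag}(a_1,\dots,a_n)$. Then for all $t\ge0$,*
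$$\mathbb P(T_qy>t)\le3\,\mathbb P(T_qw>t).$$

*Proof.* Let $H=\{k:\pi\text{ hits }c_k\}$. If $J\subset[n]$ and $|J|\le n-2$, then by (3)
$$\mathbb P(H=J)\le\frac{(n-|J|)!}{n!}\le3\,\mathbb P(\operatorname{Fix}=J).\tag{5}$$

At most two permutations have $|H|\ge n-1$, because $n-1$ cells determine a permutation. Indeed, if the $c_k$ form the graph of a permutation, only that permutation qualifies. Otherwise two of them share a row or column, and $\pi$ must miss one of these two and hit the other $n-1$ cells. So
$$\mathbb P(|H|\ge n-1)\le 2/n!=2\,\mathbb P(\operatorname{Fix}=[n]).\tag{6}$$

Let $\mathcal J$ be the family of sets $J$ with $\sum_{k\in J}a_k^q>t^q$. We must show that $\mathbb P(H\in\mathcal J)\le3\,\mathbb P(\operatorname{Fix}\in\mathcal J)$. We may assume that $\mathcal J$ is nonempty, and then $[n]\in\mathcal J$. Sum (5) over the $J\in\mathcal J$ with $|J|\le n-2$, and add (6). ∎

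**Lemma 2.** *Let $S$ be a convex combination of variables $N_A$ with $|A|\le n$. Then for all $t\ge0$,*
$$\mathbb P(S>t)\le\mathbb P(F+2>t).$$

*Proof.* This is trivial for $t<2$, and also for $t> n$ because $S\le n$. Otherwise put $j=\lfloor t\rfloor-1$, so that $1\le j\le n-1$.

Every integer $N\ge0$ satisfies $(N-j)_+\le\binom N{j+1}$. So (2) gives $\mathbb E(N_A-j)_+\le1/(j+1)!$ whenever $|A|\le n$. By convexity,
$$\mathbb P(S>t)\le\mathbb P(S\ge j+1)\le\mathbb E(S-j)_+\le\frac1{(j+1)!}.$$

On the other hand, $\mathbb P(F+2>t)=\mathbb P(F\ge j)\ge1/(j+1)!$. Indeed, $\mathbb P(F\ge1)=1-\delta_n\ge1/2$ and $\mathbb P(F\ge n-1)=1/n!$, while for $2\le j\le n-2$ formula (3) gives $\mathbb P(F=j)=\delta_{n-j}/j!\ge1/(3\,j!)$. ∎

**Proof of Theorem 1(a).** Write $x=y+z$, where $y$ is the restriction of $x$ to $B_1$, and let $w=\operatorname{diag}(x_1^*,\dots,x_n^*)$. By Lemma 1 and (1),
$$\|T_qy\|_E\le3\|T_qw\|_E\le3C\|Ux\|_E.$$

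The entries in $B_{k+1}$ are at most $b_k$, so
$$(T_qz)^q\le\sum_{k=1}^nb_k^q\,N_{B_{k+1}}=\|b\|_q^q\,S$$
with $S$ as in Lemma 2. The identity matrix $I$ has $T_qI=F^{1/q}$ and $UI=1$, so $\|F^{1/q}\|_E\le C$. By Lemma 2,
$$\|T_qz\|_E\le\|b\|_q\,\big\|(F+2)^{1/q}\big\|_E\le(C+2)\|b\|_q.$$

A diagonal matrix with one nonzero entry shows that $C\ge1$, so $C+2\le3C$. The result now follows from $T_qx\le T_qy+T_qz$ and (4). ∎

## 4. The lower bound

**Lemma 3.** *For every $A\subset[n]^2$ and every integer $m\ge1$,*
$$\mathbb E\min(N_A,m)\ge\tfrac12\min(|A|/n,\,m).$$

*Proof.* By shrinking $A$ we may assume that $|A|\le mn$. Every integer $N\ge0$ satisfies
$$\min(N,m)\ge N-\frac{N(N-1)}{4m-2}.$$
Indeed, the right side is clearly at most $N$, and it is at most $m$ because $(N-2m)(N-2m+1)\ge0$. By (2),
$$\mathbb E\,N_A(N_A-1)\le\frac{|A|}{n}\cdot\frac{mn-1}{n-1}\le\frac{|A|}n\,(2m-1).$$
Put $N=N_A$ and take expectations. ∎

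**Proof of Theorem 1(b).** Let $A_t=\{(i,j):x_{ij}>t\}$. Lemma 3 with $m=1$ gives
$$\mathbb P(Ux>t)=\min(|A_t|/n,1)\le2\,\mathbb P(N_{A_t}\ge1)\le2\,\mathbb P(T_qx>t).$$
By (1), $\|Ux\|_E\le2\|T_qx\|_E$.

Let $Y=(Y_1,\dots,Y_n)$ be the decreasing rearrangement of $(x_{i,\pi(i)})_i$. Then $Y_j>t$ exactly when $N_{A_t}\ge j$. Integrating Lemma 3 over $t$ gives, for $1\le m\le n$,
$$2\,\mathbb E\sum_{j\le m}Y_j=2\int_0^\infty\mathbb E\min(N_{A_t},m)\,dt\ \ge\ \frac1n\sum_{k\le mn}x_k^*\ \ge\ \sum_{j\le m}b_j.\tag{7}$$

Choose a vector $\gamma$ with $\gamma_1\ge\dots\ge\gamma_n\ge0$, of norm one in the dual of $\ell_q^n$, such that $\sum_j\gamma_jb_j=\|b\|_q$. Put $\gamma_{n+1}=0$. Multiplying (7) by $\gamma_m-\gamma_{m+1}$ and summing over $m$, we get
$$\|b\|_q\le2\,\mathbb E\sum_j\gamma_jY_j\le2\,\mathbb E\|Y\|_q.\tag{8}$$
By (4), $R_q(x)\le2\,\mathbb ET_qx\le2\|T_qx\|_E$. This completes the proof of Theorem 1. ∎

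The first inequality in (7) is the order statistics estimate of [LPP] for permutations, with $2$ in place of their constant $800$.

## 5. Three further results of Montgomery-Smith and Semenov

If $|A|\le n$, then $(|A|-i)/(n-i)\le|A|/n$ for $0\le i<n$. In that case (2) gives
$$\mathbb P(N_A\ge j)\le\frac{(|A|/n)^j}{j!}\qquad(j\ge1).\tag{9}$$

### Lorentz spaces

Let $\varphi$ be increasing and concave on $[0,1]$, with $\varphi(0)=0$ and $\varphi(1)=1$. The Lorentz space $\Lambda=\Lambda(\varphi)$ has the norm $\|f\|_\Lambda=\int_0^\infty\varphi(\mathbb P(|f|>t))\,dt$. Put
$$\Gamma=\sup_{0<s\le1}\frac1{\varphi(s)}\sum_{j\ge1}j^{1/q-1}\varphi(s^j/j!).$$

**Theorem 2** ([MS, Theorem 10]). *We have $C_q(\Lambda)\le\Gamma\le qe\,C_q(\Lambda)$. Hence $(*)$ holds in $\Lambda$ if and only if $\Gamma<\infty$.*

*Proof.* As in [MS], we test on indicator matrices. We have
$$\|N_A^{1/q}\|_\Lambda=\sum_{j\ge1}\big(j^{1/q}-(j-1)^{1/q}\big)\,\varphi\big(\mathbb P(N_A\ge j)\big),\tag{10}$$
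and the $j$-th coefficient lies between $j^{1/q-1}/q$ and $j^{1/q-1}$.

Let $x\ge0$ be diagonal. Since $x=\int_0^\infty\chi_{A_t}\,dt$, the triangle inequality, (9) and (10) give
$$\|T_qx\|_\Lambda\le\int_0^\infty\|N_{A_t}^{1/q}\|_\Lambda\,dt\le\Gamma\int_0^\infty\varphi(|A_t|/n)\,dt=\Gamma\|Ux\|_\Lambda.$$

Conversely, fix $s\in(0,1]$ and let $A$ consist of $\lceil sn\rceil$ diagonal cells. By (3), for each fixed $j$,
$$\mathbb P(N_A\ge j)\ge\binom{|A|}j\,\delta_{n-j}\frac{(n-j)!}{n!}\longrightarrow\frac{s^j}{e\,j!}\qquad(n\to\infty).$$
The left side of (10) is at most $C_q(\Lambda)\varphi(|A|/n)$. By concavity, $\varphi(u/e)\ge\varphi(u)/e$. Fatou's lemma and the continuity of $\varphi$ on $(0,1]$ now give
$$C_q(\Lambda)\,\varphi(s)\ge\frac1{qe}\sum_{j\ge1}j^{1/q-1}\varphi(s^j/j!).\qquad∎$$

### Spaces containing some $L_p$

**Theorem 3** ([MS, Theorem 13]). *If $E\supset L_p$ for some $1\le p<\infty$, then $(*)$ holds in $E$ for every $1\le q<\infty$.*

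*Proof.* The inclusion is continuous, say $\|\cdot\|_E\le a\|\cdot\|_{L_p}$. Let $x\ge0$ be diagonal with $\|Ux\|_E=1$. By Markov's inequality,
$$d(t):=|A_t|/n=\mathbb P(Ux>t)\le\min(1,1/t).$$
By (9), $\mathbb P(Y_j>t)\le d(t)^j/j!$. In particular $\|Y_j\|_E\le1$ for every $j$. For $j\ge2p$ we also have
$$\mathbb EY_j^p\le\frac1{j!}\int_0^\infty pt^{p-1}\min(1,t^{-j})\,dt\le\frac2{j!}.$$
Since $T_qx\le\sum_jY_j$, it follows that $C_q(E)\le2p+a\sum_{j\ge1}(2/j!)^{1/p}<\infty$. Now apply Theorem 1. ∎

### Symmetric sequence norms

Let $\|\cdot\|_X$ be a norm on $\mathbb R^n$ that is invariant under permutations and changes of sign, with $\|(1,0,\dots,0)\|_X=1$.

The next estimate is [MS, Theorem 27]. There the upper bound assumes that an associated function space is $D^*$-convex, and it rests on the structure theory of such spaces. We need neither. The variable $L$ below is adapted from Junge's treatment of independent variables [J]. In view of [J] and [AS], I claim no priority for the statement without $D^*$-convexity.

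**Theorem 4.** *With $h=\frac1n\sum_{k\le n}x_k^*$ and $b=(x_{kn}^*)_{k\le n}$,*
$$\tfrac14\big(h+\|b\|_X\big)\le\mathbb E\big\|(x_{i,\pi(i)})_i\big\|_X\le h+16\|b\|_X.$$

*Proof.* By (7) with $m=1$, we have $h\le2\,\mathbb EY_1\le2\,\mathbb E\|Y\|_X$. The proof of (8) works for $X$, because the decreasing rearrangement of a norming functional of $b$ is again norming. So $\|b\|_X\le2\,\mathbb E\|Y\|_X$, which proves the lower bound.

For the upper bound, the cells of $B_1$ contribute at most $h$, since $\|\cdot\|_X\le\|\cdot\|_1$. For the other cells put
$$M_k=N_{B_2\cup\dots\cup B_{k+1}}\quad(1\le k<n),\qquad L=\max_k\lceil M_k/k\rceil.$$
List the cells hit outside $B_1$ in the order of their blocks. Those after position $L(k-1)$ lie outside $B_1\cup\dots\cup B_k$, so their entries are at most $b_k$. Deal the list cyclically into $L$ piles. The $k$-th entry of each pile is then at most $b_k$. Hence these cells contribute at most $L\|b\|_X$.

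It remains to show that $\mathbb EL\le16$. For $j\le n$ we have $n!/(n-j)!\ge(n!)^{j/n}\ge(n/e)^j$ and $\binom{kn}j\le(ekn/j)^j$. So (2) gives
$$\mathbb P(M_k\ge j)\le(e^2k/j)^j,$$
and this is trivially true for $j>n$. For integers $r\ge15$ we have $e^2/r<1/2$. Taking $j=rk$ gives
$$\mathbb P(L>r)\le\sum_{k\ge1}2^{-rk}\le2^{1-r}.$$
Therefore $\mathbb EL\le15+\sum_{r\ge15}2^{1-r}<16$. ∎
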